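\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\aver}[1]{\langle {#1} \rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Inverse transport problems in two-photon photoacoustic imaging with a single detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

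\begin{document}
\maketitle

\begin{abstract}
We consider photoacoustic imaging of a medium with two-photon absorption, modeled by a semilinear radiative transport equation in dimension $d\ge2$. For each illumination a single number is recorded: the integral of the absorbed energy against an unknown nonzero weight. The illuminations are confined to an arbitrary nonempty open set of incoming rays, and to an arbitrarily small neighborhood of one source of any strength. We prove that these data determine, in the whole domain, both absorption coefficients, the scattering coefficient, the full spatially varying phase function, and the weight itself. The optical coefficients are determined with H\"older stability when the rays cover the domain and the coefficients are known near the boundary. We also show that the signals of one transducer determine the sound speed and the Gr\"uneisen coefficient.
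\end{abstract}

\section{Introduction}

This work concerns the identification of an optical medium with nonlinear absorption from photoacoustic measurements. The medium occupies a bounded convex open set $\Omega\subset\bbR^d$, $d\ge2$, with smooth boundary, outer normal $\nu$ and diameter $D$. Let $\bbS$ be the unit sphere with its normalized measure $dv$, and put
\[
X=\Omega\times\bbS,\qquad \Gamma_\pm=\{(x,v)\in\partial\Omega\times\bbS:\ \pm\nu(x)\cdot v>0\},\qquad \aver{u}=\int_\bbS u\,dv .
\]
The photon density produced by an illumination $g$ satisfies
\begin{equation}\label{EQ:RTE}
\begin{array}{rcll}
v\cdot\nabla u+(\sigma+\sigma_b\aver{u})u&=&Ku,&\text{in }X,\\
u&=&g,&\text{on }\Gamma_-,
\end{array}
\end{equation}
where
\[
\sigma=\sigma_a+\sigma_s,\qquad Ku(x,v)=\int_\bbS k(x,v,v')u(x,v')\,dv',\qquad k=\sigma_s\Theta .
\]
Here $\sigma_a(x)$ and $\sigma_b(x)$ describe one-photon and two-photon absorption, $\sigma_s(x)$ is the scattering coefficient, and $\Theta(x,v,v')$ is the phase function. The absorbed light creates the initial pressure
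\begin{equation}\label{EQ:H}
H=\Xi\,\big(\sigma_a\aver{u}+\sigma_b\aver{u}^2\big),
\end{equation}
where $\Xi(x)$ is the Gr\"uneisen coefficient.

Photoacoustic imaging is usually carried out in two steps. One first recovers $H$ from ultrasound recorded on a surface, using a known sound speed~\cite{SU09}, and then recovers the optical coefficients from $H$. We dispense with the first step. Since sound propagates linearly, one reading of one transducer has the form
\begin{equation}\label{EQ:M}
M(g)=\int_\Omega\varphi\,\big(\sigma_a\aver{u}+\sigma_b\aver{u}^2\big)\,dx .
\end{equation}
The weight $\varphi$ is the product of $\Xi$ and the sensitivity of the transducer. It depends on the acoustic medium, it may change sign, and we treat it as unknown. Our objective is to show that the scalar function $M$ determines $\sigma_a,\sigma_b,\sigma_s,\Theta$ and $\varphi$ everywhere, even if the light is sent in through an arbitrarily thin pencil of rays.

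Earlier results in the transport regime start from the internal data $H$. For $\sigma_b=0$ and known $\Xi$, Bal, Jollivet and Jugnon~\cite{BJJ} recovered $\sigma_a$, $\sigma_s$ and the parameter of a Henyey--Greenstein phase function from the map $g\mapsto H$. They noted that their method does not give the full phase function; see also~\cite{MR} for the linear model. For~\eqref{EQ:RTE}, Lai, Ren and Zhou~\cite{LRZ}, whose paper is our starting point, recovered $(\sigma_a,\sigma_b,\sigma_s)$ from $H$ on all of $\Omega$ for all small sources. They assumed that $\Xi$ and $\Theta$ are known and imposed two further inequalities on the coefficients and the data. Ren and Zhong~\cite{RZ21,RZ25} recovered nonlinear absorption from finitely many internal data when the scattering is known, and proved well-posedness for large sources in~\cite{RZ25}. When $H$ is available only near the boundary, an approximate reconstruction in that region is given in~\cite{BKT}. For optical boundary measurements, Stefanov and Zhong~\cite{SZ} recovered the coefficients of~\eqref{EQ:RTE} from the angularly resolved albedo operator under smallness assumptions, with the scattering kernel treated for $d\ge3$. To our knowledge, it was not known that photoacoustic data determine a general phase function, even if $H$ is given everywhere for every source.

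We use higher-order linearization, which was introduced in~\cite{KLU}, developed for elliptic equations in~\cite{FO,LLLS}, and applied to kinetic equations in~\cite{LUY,BKLL}. The idea that interacting solutions act as artificial interior sources is from~\cite{KLU}. That a nonlinearity can compensate for measuring at a single point was shown for wave and elliptic equations in~\cite{Tzou,ST}. The separation of ballistic from scattered light goes back to~\cite{CS}, and singular probes of a nonzero background solution of~\eqref{EQ:RTE} appear in~\cite{SZ}. The main new ingredients are a bootstrap, in which each recovered quantity serves as the next detector, and an argument that turns scattered light into virtual illuminations in all directions.

Uniqueness is proved in Section~\ref{SEC:Unique} and stability in Section~\ref{SEC:Stab}. Section~\ref{SEC:Speed} treats the sound speed, and Section~\ref{SEC:Concl} contains concluding remarks. The facts we need about the forward problem are proved in the appendices. We assume throughout that $\varphi\in C(\overline\Omega)$ is real and that, for some positive constants $c_0$ and $C_0$,
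\begin{align}
(a)\ \ &\Xi,\sigma_a,\sigma_b,\sigma_s\in C(\overline\Omega)\text{ and }\Theta\in C(\overline\Omega\times\bbS\times\bbS)\text{ take values in }[c_0,C_0],\label{EQ:A}\\
(b)\ \ &\int_\bbS\Theta(x,v,v')\,dv=\int_\bbS\Theta(x,v,v')\,dv'=1 .\label{EQ:B}
\end{align}

\section{Inverse problems with a single detector}\label{SEC:Unique}

Let $\cC$ be the space of bounded continuous complex functions on $X$. We write $\|\cdot\|$ for every supremum norm, $d\xi$ for $|\nu\cdot v|$ times the product measure on $\Gamma_\pm$, and $\tau_\pm(x,v)$ for the distance from $x$ to $\partial\Omega$ in the direction $\pm v$. Transport equations are understood along the chords of $\Omega$, and boundary values are limits along chords. Functions on $\Gamma_-$ are extended to $X$ so as to be constant on chords.

For an open set $\cU\subset\Gamma_-$, let $\cS(\cU)$ be the space of bounded continuous functions on $\Gamma_-$ that vanish outside $\cU$. The directly illuminated parts of $X$ and $\Omega$ are the open sets
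\[
X_\cU=\{(x,v)\in X:\ (x-\tau_-(x,v)v,v)\in\cU\},\qquad \Omega_\cU=\{x:\ (x,v)\in X_\cU\text{ for some }v\}.
\]
Fix any nonnegative $g_*\in\cS(\cU)$ and any $r_*>0$. The admissible illuminations are
\[
\cG=\{g\in\cS(\cU):\ g\ge0,\ \|g-g_*\|<r_*\}.
\]
By Proposition~\ref{PRO:Well}, each $g\in\cG$ produces a unique nonnegative solution, so $M(g)$ is defined.

\medskip\noindent
{\bf Inverse Problem:} \emph{Find $(\sigma_a,\sigma_b,\sigma_s,\Theta)$ and $\varphi$ from the function $M:\cG\to\bbR$.}
\medskip

A tilde will mark the quantities belonging to a second medium and a second weight.

\begin{theorem}\label{THM:Main}
Let $d\ge2$ and let $\cU\subset\Gamma_-$ be any nonempty open set. Suppose that both media satisfy~\eqref{EQ:A}--\eqref{EQ:B} and that $\varphi$ is not identically zero. If $M(g)=\wt M(g)$ for all $g\in\cG$, then
\[
(\sigma_a,\sigma_b,\sigma_s,\varphi)=(\wt\sigma_a,\wt\sigma_b,\wt\sigma_s,\wt\varphi)\ \text{ in }\Omega,\qquad \Theta=\wt\Theta\ \text{ in }\Omega\times\bbS\times\bbS .
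\]
\end{theorem}

The choice $\varphi=1$ shows that the total absorbed power determines the optical medium. The choice $\varphi=\Xi\psi$, with $\psi$ a cutoff, shows that $H$ on an arbitrarily small open set determines all optical coefficients in $\Omega$, and $\Xi$ on that set.

\begin{remark}
The theorem fails without two-photon absorption. If $\sigma_b=0$, then $M(g)=\int_{\Gamma_-}gw\,d\xi$, where $-v\cdot\nabla w+\sigma w-K^*w=\sigma_a\varphi$ and $w|_{\Gamma_+}=0$. This $w$ does not change when a small multiple of $\zeta(x,v)\zeta(x,v')$ is added to $\Theta$, provided that $\aver{\zeta}=\aver{\zeta w}=0$. To obtain a nonzero $\zeta$, take a cutoff $\psi(x)$ and linearly independent continuous functions $e_1(v),e_2(v)$ of mean zero. Put $\zeta=\psi(\aver{we_2}e_1-\aver{we_1}e_2)$, or $\zeta=\psi e_1$ if this expression vanishes identically.
\end{remark}

The proof of Theorem~\ref{THM:Main} occupies the rest of this section. We first recover the medium in $\Omega_\cU$, and then enlarge the set of illuminations.

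\subsection{Linearization around a background solution}

As a device for the proof, we allow an interior source $S\in\cC$ on the right-hand side of~\eqref{EQ:RTE}, and write $\omega=(g,S)$. By Proposition~\ref{PRO:Well}, $u\in\cC$ is a holomorphic function of $\omega$ near $0$. So are
\begin{gather*}
\rho=\aver{u},\qquad \Sigma=\sigma+\sigma_b\rho,\qquad \kappa(x,v,v')=k(x,v,v')-\sigma_b(x)u(x,v),\\
E(x,v)=\exp\Big(-\int_0^{\tau_-(x,v)}\Sigma(x-tv)\,dt\Big).
\end{gather*}
We call $\omega$ \emph{small} if it lies in a fixed open ball about $0$ on which $\|u\|\le c_0/(4C_0)$, $|\kappa|\ge c_0^2/2$ and $D\|\sigma_b\rho\|\le1$. A subscript $g$ means evaluation at $\omega=(g,0)$.

Let $\cK$ be the operator with kernel $\kappa$. The linearized operator and its transpose are
\[
L=v\cdot\nabla+\Sigma-\cK,\qquad L^*=-v\cdot\nabla+\Sigma-\cK^*,\qquad \cK^*w(x,v)=\int_\bbS\kappa(x,\theta,v)w(x,\theta)\,d\theta .
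\]
Let $G$ and $G^*$ be their inverses, with zero data on $\Gamma_-$ and $\Gamma_+$ respectively. Let $T$ and $T^*$ be the corresponding inverses of $\pm v\cdot\nabla+\Sigma$. Put $F^\sharp(x)=\sup_v|F(x,v)|$ and
\[
Ih(x)=\int_\bbS\int_0^{\tau_+(x,v)}h(x+tv)\,dt\,dv=c_d\int_\Omega\frac{h(y)}{|x-y|^{d-1}}\,dy .
\]
Lemma~\ref{LEM:Lin} gives, uniformly for small $\omega$,
\begin{equation}\label{EQ:G}
\aver{|GF|}+\aver{|G^*F|}\le C\,IF^\sharp,\qquad |G^*F(x,v)|\le C\int_0^{\tau_+(x,v)}F^\sharp(x+tv)\,dt+C\|IF^\sharp\| .
\end{equation}
At $\omega=0$ we also have, with $\vartheta=1-e^{-2C_0D}<1$ and for $\psi=\psi(x)\ge0$,
\begin{equation}\label{EQ:Max}
\|G_0^*(\sigma_a\varphi)\|\le\vartheta\|\varphi\|,\qquad G_0^*\psi\ge c\,\tau_+\|\psi\|_{L^1(\Omega)} .
\end{equation}
Indeed, $w=G_0^*(\sigma_a\varphi)$ satisfies $w=T_0^*(K^*w+\sigma_a\varphi)$, and $T_0^*\sigma\le\vartheta$. Hence $\|w\|\le\vartheta\max(\|w\|,\|\varphi\|)$, which gives the first bound. The second follows from $G_0^*\psi\ge T_0^*K^*T_0^*\psi$ and $k\ge c_0^2$.

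We will need measurements more general than~\eqref{EQ:M}. A \emph{detector} is a pair $(p,q)\in\cC\times C(\overline\Omega)$. Its \emph{response} $J$, \emph{reduced response} $N$ and \emph{sensitivity} $W$ are
\begin{gather*}
J(\omega)=\int_Xpu\,dx\,dv+\int_\Omega q\sigma_b\rho^2\,dx,\qquad N(\omega)=\int_{\Gamma_-}qg\,d\xi+\int_XqS\,dx\,dv-J(\omega),\\
W=q-w,\qquad\text{where}\quad w=G^*(p+2q\sigma_b\rho).
\end{gather*}
Thus $M$ is the response of $(\varphi\sigma_a,\varphi)$.

A dot will denote the derivative with respect to $\omega$ in a direction $(f,F)$. The function $U=\dot u$ solves $LU=F$ with $U|_{\Gamma_-}=f$. Green's formula gives $\dot J=\int_{\Gamma_-}wf\,d\xi+\int_XwF$, that is,
\begin{equation}\label{EQ:N1}
\dot N=\int_{\Gamma_-}Wf\,d\xi+\int_XWF\,dx\,dv .
\end{equation}
If $U_1,U_2$ correspond to boundary sources $f_1,f_2$, the mixed second derivative of $u$ equals $-G[\sigma_b(\aver{U_1}U_2+\aver{U_2}U_1)]$. Therefore
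\begin{equation}\label{EQ:J2}
J''(f_1,f_2)=-N''(f_1,f_2)=\int_\Omega\sigma_b\big(\aver{U_1}\aver{WU_2}+\aver{U_2}\aver{WU_1}\big)\,dx .
\end{equation}
Finally, differentiating the equation for $w$ gives
\begin{equation}\label{EQ:Wdot}
\dot W=-G^*Y,\qquad Y=\sigma_b\big(\aver{U}W+\aver{UW}\big).
\end{equation}

\subsection{Higher-order linearization with crossing beams}

Fix a Lipschitz function $a:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\mu_{v,r}\ge0$ be a standard bump on $\bbS$, of mean one and supported within distance $r$ of $v$. For $(z,v)\in X_\cU$ define the beam
\[
f_{z,v}(x,v')=a\big(\eps^{-2}\dist(z,x+\bbR v')\big)\,\mu_{v,\eps^3}(v').
\]
It is constant on chords. For small $\eps$, locally uniformly in $(z,v)$, it belongs to $\cS(\cU)$. Moreover $\aver{f_{z,v}}$ is at most $1$, equals $1$ within distance $\eps^2/2$ of the axis $z+\bbR v$, and vanishes outside the tube $\cT\subset\Omega$ of radius $3\eps^2$ about this axis.

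A ray making an angle $\phi$ with the axis meets $\cT$ in a length at most $\min(D,6\eps^2/\sin\phi)$. Hence $\|I1_\cT\|\le C\eps^2|\log\eps|$. The solution of $LU=0$ with $U|_{\Gamma_-}=f_{z,v}$ is $U=Ef_{z,v}+R$, where $R=G\cK(Ef_{z,v})$. Since $(\cK(Ef_{z,v}))^\sharp\le C1_\cT$, estimate~\eqref{EQ:G} yields
\begin{equation}\label{EQ:R}
\aver{|R|}\le C\,I1_\cT\le C\eps^2|\log\eps|,\qquad \|U\|_{L^1(X)}\le C\eps^{2d-2}.
\end{equation}

We let two such beams cross at a small angle. Their overlap then dominates the scattered light, also when $d=2$. Choose $v_\eps\in\bbS$ at angle $\eps$ from $v$, and set
\[
f_1=f_{z,v},\qquad f_2=f_{z,v_\eps},\qquad A_\eps=\int_\Omega\aver{f_1}\aver{f_2}\,dx,\qquad B_\eps=\int_{-\tau_-(z,v)}^{\tau_+(z,v)}\aver{f_2}(z+tv)\,dt .
\]
None of these depends on the medium or on $\omega$. Both integrands are supported within distance $C\eps$ of $z$, and $A_\eps\ge c\eps^{2d-1}$, $B_\eps\ge c\eps$.

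\begin{lemma}\label{LEM:Cross}
For any detector and any small $\omega$, put $\beta=\sigma_bE^2W$. Let $(z,v)\in X_\cU$. As $\eps\to0$:
\begin{enumerate}
\item[(i)] $J''(f_1,f_2)/(2A_\eps)\to\beta(z,v)$.
\item[(ii)] If $z'=z+tv\in\Omega$ with $t>0$, and $\dot\beta$ is the derivative in the direction $(f_2,0)$, then
\[
\dot\beta(z',v)/(2B_\eps)\to-\sigma_b(z)E(z,v)\,\beta(z',v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Insert $U_j=Ef_j+R_j$ in~\eqref{EQ:J2}. By~\eqref{EQ:R}, the terms containing some $R_j$ are $O(\eps^{2d}|\log\eps|)$, and hence $O(A_\eps\,\eps|\log\eps|)$. The remaining term, divided by $2A_\eps$, is the average of
\[
\tfrac12\sigma_b(x)E(x,v_1)E(x,v_2)\big(W(x,v_1)+W(x,v_2)\big)
\]
for the probability measure $A_\eps^{-1}f_1(x,v_1)f_2(x,v_2)\,dx\,dv_1\,dv_2$. This measure is supported within distance $C\eps$ of $(z,v,v)$, so the limit follows by continuity.

(ii) We have $\dot\beta=2\beta\dot E/E+\sigma_bE^2\dot W$. Since $z$ lies upstream of $z'$, \eqref{EQ:R} and the same averaging give
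\[
-\frac{\dot E}{E}(z',v)=\int_0^{\tau_-(z',v)}(\sigma_b\aver{U_2})(z'-sv)\,ds=B_\eps\big(\sigma_b(z)E(z,v)+o(1)\big)+O(\eps^2|\log\eps|).
\]
In~\eqref{EQ:Wdot} we have $Y^\sharp\le C(1_{\cT_2}+\eps^2|\log\eps|)$, where $\cT_2$ is the tube of $f_2$. For small $\eps$ the forward ray from $(z',v)$ misses $\cT_2$. The second estimate in~\eqref{EQ:G} therefore gives $\dot W(z',v)=O(\eps^2|\log\eps|)$. Now divide by $2B_\eps\ge c\eps$.
\end{proof}

The next lemma singles out one direction at a point. For $z\in\Omega$, $\theta\in\bbS$ and small $r>0$, let $h_r\ge0$ be a rescaled smooth bump, supported in the ball of radius $r^2$ about $z+r\theta$ and normalized by $Ih_r(z)=1$. Then $\int h_r\le Cr^{d-1}$. The kernel of $I^2$ is at most $C|x-y|^{2-d}(1+|\log|x-y||)$, so
\begin{equation}\label{EQ:I2}
I^2h_r(z)\le Cr|\log r| .
\end{equation}

\begin{lemma}\label{LEM:Point}
For $F_1,F_2\in\cC$ and small $\omega$, as $r\to0$,
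\[
\aver{F_1\,G^*(h_rF_2)}(z)\to(F_1F_2)(z,\theta),\qquad \aver{F_1\,G(h_rF_2)}(z)\to(F_1F_2)(z,-\theta).
\]
On the left-hand sides, $F_2$ may be replaced by a family converging to $F_2$ uniformly near $\{z\}\times\bbS$.
\end{lemma}

\begin{proof}
Write $G^*=T^*+G^*\cK^*T^*$. By~\eqref{EQ:G} and~\eqref{EQ:I2}, the second term contributes $O(r|\log r|)$. The first contributes the average of
\[
F_1(z,v')F_2(z+tv',v')\exp\Big(-\int_0^t\Sigma(z+sv')\,ds\Big)
\]
for the probability measure $h_r(z+tv')\,dt\,dv'$. On the support of this measure, $t\le2r$ and $|v'-\theta|\le Cr$. This proves the claims for $G^*$. For $G$ the rays are traversed in the opposite direction.
\end{proof}

In both lemmas the convergence is bounded uniformly in small $\omega$. By Cauchy's formula, the limits may therefore be differentiated with respect to $\omega$.

\subsection{The reconstruction in the illuminated region}

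\begin{proposition}\label{PRO:Local}
Take one detector in each medium, and suppose that $J_g=\wt J_g$ for all small $g\in\cS(\cU)$. Suppose also that, for some such $g$, the function $W_g$ does not vanish identically on $X_\cU$. Then
\begin{equation}\label{EQ:Local}
\begin{gathered}
(\sigma_a,\sigma_b,\sigma_s,\Theta)=(\wt\sigma_a,\wt\sigma_b,\wt\sigma_s,\wt\Theta)\quad\text{for }x\in\Omega_\cU,\\
u_g=\wt u_g\quad\text{on }\Omega_\cU\times\bbS,\ \text{ for all small }g\in\cS(\cU).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Throughout the proof, $g$ is a small element of $\cS(\cU)$.

\smallskip\noindent\textbf{(1). The attenuation in one ball.} By continuity, there are a ball $O$ and a small spherical cap $V$, with $O\times V\subset X_\cU$, such that $W_g$ has no zero on $O\times V$ for all $g$ in a nonempty open set. Lemma~\ref{LEM:Cross}(i) gives $\beta_g=\wt\beta_g$ on $X_\cU$ for all $g$. We differentiate this identity in $g$, apply Lemma~\ref{LEM:Cross}(ii) with $z,z'\in O$, and divide by $\beta_g(z',v)$. The result is
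\begin{equation}\label{EQ:bE}
\sigma_bE_g=\wt\sigma_b\wt E_g\quad\text{on }O\times V .
\end{equation}
By analyticity this holds for all small $g$. Taking logarithms, we find that $\lambda=\log(\sigma_b/\wt\sigma_b)$ satisfies
\[
\lambda(z+tv)-\lambda(z)=\int_0^t(\Sigma_g-\wt\Sigma_g)(z+sv)\,ds,\qquad v\in V,\quad z,\,z+tv\in O .
\]
Fix $v_1\ne v_2$ in $V$. We can go from $z$ to $z+t(v_1+v_2)$ either directly or through $z+tv_1$, and all three segments have their directions in $V$. The increment of $\lambda$ is the same for both paths, so
\begin{equation}\label{EQ:Tri}
t\,(2-|v_1+v_2|)\,(\Sigma_g-\wt\Sigma_g)(z)=o(t).
\end{equation}
Thus $\Sigma_g=\wt\Sigma_g$ in $O$. Subtracting the case $g=0$ gives $\sigma_b\rho_g=\wt\sigma_b\wt\rho_g$ in $O$.

\smallskip\noindent\textbf{(2). Recovery of $\sigma$, $\sigma_b$ and $\rho_g$.} Take a nonzero $\psi\ge0$ in $C_c(O)$. By step (1), the detectors $(\psi\sigma_b,0)$ and $(\psi\wt\sigma_b,0)$ have equal responses. By~\eqref{EQ:Max}, the first of them has $W_0<0$ on all of $X$. For this pair, step (1) therefore applies around every point of $X_\cU$. We obtain $\Sigma_g=\wt\Sigma_g$ on $\Omega_\cU$, and~\eqref{EQ:bE} on $X_\cU$. The chords of $X_\cU$ lie in $\Omega_\cU$, so $E_g=\wt E_g$ on $X_\cU$. It follows that $\sigma=\wt\sigma$, $\sigma_b=\wt\sigma_b$ and $\rho_g=\wt\rho_g$ on $\Omega_\cU$.

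\smallskip\noindent\textbf{(3). Recovery of $u_g$.} Let $(z,v)\in X_\cU$ and $\theta\in\bbS$. By step (2), the detector $(h_r,0)$ has the same response in both media for small $r$. Lemma~\ref{LEM:Cross}(i) gives $w_g=\wt w_g$ on $X_\cU$. Comparing the two transport equations, we get $\cK_g^*w_g=\wt\cK_g^*\wt w_g$ there. Lemma~\ref{LEM:Point} with $F_1=\kappa_g(\cdot,\cdot,v)$ and $F_2=1$ now yields
\[
k(z,\theta,v)-\sigma_b(z)u_g(z,\theta)=\wt k(z,\theta,v)-\sigma_b(z)\wt u_g(z,\theta).
\]
Subtracting the case $g=0$ shows that $u_g=\wt u_g$ on $\Omega_\cU\times\bbS$.

\smallskip\noindent\textbf{(4). Recovery of $k$.} By steps (2) and (3) and equation~\eqref{EQ:RTE}, we have $(K-\wt K)u_g=0$ on $\Omega_\cU\times\bbS$. Fix $\theta_0\in\bbS$ and put $F_2(x,v')=(k-\wt k)(x,\theta_0,v')$. With $z,v,\theta$ as in step (3), the detector $(h_rF_2,0)$ has zero response in the first medium for all $g$. By Lemma~\ref{LEM:Cross}(i), $w_0=G_0^*(h_rF_2)$ vanishes on $X_\cU$. Since $h_r(z)=0$, its equation gives $K^*w_0(z,v)=0$. By Lemma~\ref{LEM:Point},
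\[
k(z,\theta,v)\,(k-\wt k)(z,\theta_0,\theta)=0 .
\]
As $k>0$ and $\theta_0,\theta$ are arbitrary, $k=\wt k$ over $\Omega_\cU$. This determines $\sigma_s=\int k\,dv$, and then $\Theta=k/\sigma_s$ and $\sigma_a=\sigma-\sigma_s$.
\end{proof}

\subsection{The reconstruction beyond the illuminated region}

Only scattered light reaches $\Omega\setminus\Omega_\cU$. To exploit it, we compute the interaction of two nearby illuminated points through one scattering event. Given $(z,v)\in X_\cU$ and $\theta\in\bbS$, put $\eta_r(x,v')=h_r(x)\mu_{v,r}(v')$. For small $r$, this function has compact support in $X_\cU$.

\begin{lemma}\label{LEM:Two}
Let $\dot W$ be the derivative at a small $\omega$ in the direction $(0,F_r)$, where $F_r(x,v')=(v'\cdot\nabla+\Sigma)\eta_r(x,v')$. Then, as $r\to0$ and boundedly in $\omega$,
\[
(v\cdot\nabla-\Sigma)\dot W(z,v)\ \to\ \sigma_b(z)\sum_\pm\kappa(z,\pm\theta,v)\big(W(z,\pm\theta)+W(z,v)\big).
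\]
\end{lemma}

\begin{proof}
By~\eqref{EQ:Wdot}, the left-hand side is $(Y+\cK^*G^*Y)(z,v)$. Here $U=\eta_r+R$ with $R=G(h_r\,\cK\mu_{v,r})$, and $\cK\mu_{v,r}\to\kappa(\cdot,\cdot,v)$ uniformly. Since $h_r(z)=0$,
\[
Y(z,v)=\sigma_b(z)\,\aver{(W+W(z,v))R}(z).
\]
By Lemma~\ref{LEM:Point}, this tends to the term with the minus sign. Next, \eqref{EQ:G} gives
\[
Y=h_r\,\sigma_b\big(W+\aver{\mu_{v,r}W}\big)+O(Ih_r).
\]
By Lemma~\ref{LEM:Point}, the contribution of the first part to $\cK^*G^*Y(z,v)$ tends to the term with the plus sign. The contribution of the second part is $O(I^2h_r(z))$, which tends to zero.
\end{proof}

The lemma mixes the directions $\theta$ and $-\theta$. They can be separated at the boundary, where one of them is outgoing. Choose an open ball $B$ and a direction $v_0$ with $B\times\{v_0\}\subset X_\cU$, and put
\[
\Gamma=\{y\in\partial\Omega\cap(B+\bbR v_0):\ \nu(y)\cdot v_0>0\},\qquad \cV=\{(y,\theta)\in\Gamma_-:\ y\in\Gamma\}.
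\]
The set $\Gamma$ is nonempty and open in $\partial\Omega$. Each $y\in\Gamma$ is the exit point of a chord of $X_\cU$, and $(z,v_0)\in X_\cU$ for all $z\in\Omega$ close to $y$. Since $\Omega$ is convex, $\Omega_\cV=\Omega$.

\begin{proposition}\label{PRO:Enlarge}
Assume~\eqref{EQ:Local}, and take one detector in each medium. If $N_g=\wt N_g$ for all small $g\in\cS(\cU)$, then $N_g=\wt N_g$ for all small $g\in\cS(\cV)$.
\end{proposition}

\begin{proof}
Call a pair of detectors \emph{matched} if $N_g=\wt N_g$ for all small $g\in\cS(\cU)$. By~\eqref{EQ:Local}, the pairs with $p=\wt p\in C_c(\Omega_\cU\times\bbS)$ and $q=\wt q=0$ are matched. We call these the \emph{local} pairs.

Fix $e\in\cS(\cV)$ and $n\ge1$. For holomorphic functions of $\omega$, write $A\equiv A'$ if
\[
(A-A')(g+se,0)=O(s^n)\quad\text{as }s\to0,\qquad\text{for every small }g\in\cS(\cU).
\]
This relation is preserved by sums, products, division by nonvanishing functions, and differentiation in $g$. By Cauchy's formula it is also preserved by bounded pointwise limits.

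We prove by induction on $n$ that $N\equiv\wt N$ for all matched pairs. Taking $g=0$ then proves the proposition. The case $n=1$ is the definition of a matched pair. Assume the claim for some $n$.

\smallskip\noindent\textbf{(1). Interior sources in the illuminated directions.} The local pairs give $u\equiv\wt u$ on $\Omega_\cU\times\bbS$. Hence $\Sigma\equiv\wt\Sigma$ and $\kappa\equiv\wt\kappa$ over $\Omega_\cU$, and $E\equiv\wt E$ on $X_\cU$. For any matched pair, Lemma~\ref{LEM:Cross}(i) gives $\beta\equiv\wt\beta$ on $X_\cU$, and so
\begin{equation}\label{EQ:W}
W\equiv\wt W\quad\text{on }X_\cU .
\end{equation}
Let $F\in C_c(X_\cU)$, and write $\partial_F$ for the derivative in the direction $(0,F)$. By~\eqref{EQ:N1} and~\eqref{EQ:W}, $\partial_FN\equiv\partial_F\wt N$ for all matched pairs.

We now repeat the argument for these derivatives. The local pairs give $\partial_Fu\equiv\partial_F\wt u$ on $\Omega_\cU\times\bbS$, and hence $\partial_FE\equiv\partial_F\wt E$ on $X_\cU$. Applying $\partial_F$ to the limit in Lemma~\ref{LEM:Cross}(i) gives $\partial_F\beta\equiv\partial_F\wt\beta$ on $X_\cU$. Therefore
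\begin{equation}\label{EQ:dW}
\partial_FW\equiv\partial_F\wt W\quad\text{on }X_\cU .
\end{equation}

\smallskip\noindent\textbf{(2). A relation in all directions.} The sources $F_r$ and $\wt F_r$ of Lemma~\ref{LEM:Two} depend on $s$. Since $\Sigma\equiv\wt\Sigma$, their Taylor coefficients of order less than $n$ coincide, and these belong to $C_c(X_\cU)$. As~\eqref{EQ:dW} is linear in $F$, we get $\partial_{F_r}W\equiv\partial_{\wt F_r}\wt W$ on $X_\cU$. This relation may be differentiated along chords. Put $\Delta=W-\wt W$. Lemma~\ref{LEM:Two} and~\eqref{EQ:W} give
\begin{equation}\label{EQ:Delta}
\Delta(z,\theta)+\frac{\kappa(z,-\theta,v)}{\kappa(z,\theta,v)}\,\Delta(z,-\theta)\equiv0,\qquad (z,v)\in X_\cU,\quad\theta\in\bbS .
\end{equation}

\smallskip\noindent\textbf{(3). Passage to the boundary.} Let $(y,\theta)\in\cV$. Since $w$ and $\wt w$ vanish on $\Gamma_+$, the function $\Delta$ tends to $(q-\wt q)(y)$ along every chord that exits at $y$. One such chord lies in $X_\cU$, where $\Delta=0$ at $\omega=0$ by~\eqref{EQ:W}. Thus $(q-\wt q)(y)=0$.

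In~\eqref{EQ:Delta} take $v=v_0$ and $z=y+t\theta$, and let $t\downarrow0$. The quotient stays bounded and $\Delta(z,-\theta)\to0$, so $\Delta(y,\theta)\equiv0$. By~\eqref{EQ:N1},
\[
\frac{d}{ds}(N-\wt N)(g+se,0)=\int_\cV\Delta\,e\,d\xi=O(s^n).
\]
Since $N=\wt N$ at $s=0$, the difference is $O(s^{n+1})$. This completes the induction.
\end{proof}

The same proposition shows that a nonzero weight cannot be blind to the illuminations in $\cS(\cU)$.

\begin{lemma}\label{LEM:Nonzero}
If the detector $(\varphi\sigma_a,\varphi)$ has $W_g=0$ on $X_\cU$ for all small $g\in\cS(\cU)$, then $\varphi=0$.
\end{lemma}

\begin{proof}
By~\eqref{EQ:N1}, $N_g=0$ for small $g\in\cS(\cU)$. Apply Proposition~\ref{PRO:Enlarge} to two copies of the same medium, with the zero detector in the second copy. We get $N_g=0$ for small $g\in\cS(\cV)$, and Lemma~\ref{LEM:Cross}(i) gives $W_0=0$ on $X_\cV$. Thus $\varphi=G_0^*(\sigma_a\varphi)$ on $X_\cV$. Since $\Omega_\cV=\Omega$, estimate~\eqref{EQ:Max} gives $\|\varphi\|\le\vartheta\|\varphi\|$.
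\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Main}]
By Lemma~\ref{LEM:Cont}, $M(g)=\wt M(g)$ for all small $g\in\cS(\cU)$. Lemma~\ref{LEM:Nonzero} and Proposition~\ref{PRO:Local} give~\eqref{EQ:Local}.

Take a nonzero $\psi\ge0$ in $C_c(\Omega_\cU)$. The detector $(\psi,0)$ has the same response in both media for small $g\in\cS(\cU)$. By Proposition~\ref{PRO:Enlarge}, the same is true for small $g\in\cS(\cV)$. This detector has $W_0<0$ by~\eqref{EQ:Max}. Proposition~\ref{PRO:Local}, applied with $\cV$ in place of $\cU$, shows that the two media coincide in $\Omega_\cV=\Omega$.

Now $M-\wt M$ is the measurement~\eqref{EQ:M} with the weight $\varphi-\wt\varphi$, and it vanishes for small $g\in\cS(\cU)$. By Lemma~\ref{LEM:Cross}(i), its sensitivity vanishes on $X_\cU$ for these $g$. Lemma~\ref{LEM:Nonzero} gives $\varphi=\wt\varphi$.
\end{proof}

\section{Stability of the reconstruction}\label{SEC:Stab}

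In this section we assume that $\Omega_\cU=\Omega$. This holds if $\cU$ consists of all rays entering through an arbitrarily small open piece of $\partial\Omega$. It also holds if $\cU$ consists of all rays with directions in an arbitrarily small spherical cap. As in~\cite{BJJ,LRZ}, we take the coefficients to be known near the boundary. The two weights may differ anywhere.

\begin{theorem}\label{THM:Stab}
Assume~\eqref{EQ:A}--\eqref{EQ:B} and $\Omega_\cU=\Omega$. Suppose that the optical coefficients and the weights of both media have $C^{\gamma_0}$ norms at most $C_0$, for some $\gamma_0\in(0,1)$, and that $\|\varphi\|\ge c_0$. Suppose that the optical coefficients coincide for $x$ outside a compact set $\Omega'\subset\Omega$. Put $\delta=\sup_{g\in\cG}|M(g)-\wt M(g)|$. Then
\begin{equation}\label{EQ:Stab}
\|\sigma_a-\wt\sigma_a\|+\|\sigma_b-\wt\sigma_b\|+\|\sigma_s-\wt\sigma_s\|+\|\Theta-\wt\Theta\|\le C\delta^\alpha .
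\end{equation}
If also $\varphi=\wt\varphi$ outside $\Omega'$, then $\|\varphi-\wt\varphi\|\le C\delta^\alpha$. The constants $C,\alpha>0$ depend only on $\Omega,\Omega',\cU,\|g_*\|,r_*,c_0,C_0$ and $\gamma_0$.
\end{theorem}

\begin{proof}
Let $\cC^\gamma\subset\cC$ be the Banach algebra with norm
\[
\|F\|_\gamma=\|F\|+[F]_\gamma,\qquad [F]_\gamma=\sup\,|F(x,v)-F(x',v')|\Big(\frac{\dist(x,\partial\Omega)}{|x-x'|+|v-v'|}\Big)^\gamma ,
\]
where $\gamma$ is given by Lemma~\ref{LEM:Holder}. All detectors below have $p$ and $q$ bounded in $\cC^\gamma$. By that lemma, $u_g$, $E_g$ and $W_g$ are bounded in $\cC^\gamma$ when $\|g\|_\gamma$ is small.

We may assume that $\delta\le1$. Write $A\approx A'$ on an open set if, on each of its compact subsets, $|A-A'|\le C\delta^\alpha$ for all $g\in\cS(\cU)$ with $\|g\|_\gamma\le c$. The positive constants $C,c,\alpha$ may depend on the compact set and on the data listed in the theorem. They change finitely many times in the proof.

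We use the following elementary fact:
\begin{equation}\label{EQ:Interp}
\text{if }\ |A-A'|\le C(\delta^\alpha\eps^{-\ell}+\eps^\gamma)\ \text{ for all }0<\eps<\eps_0,\quad\text{then }A\approx A'.
\end{equation}
It follows by taking $\eps$ to be a multiple of a small power of $\delta$. Applied to difference quotients along chords, it gives:
\begin{equation}\label{EQ:Diff}
\text{if $A\approx0$ and $v\cdot\nabla A$ is bounded in $\cC^\gamma$, then $v\cdot\nabla A\approx0$.}
\end{equation}

The proofs of Lemmas~\ref{LEM:Cross} and~\ref{LEM:Point} bound the errors in their limits by $C\eps|\log\eps|$ and $Cr|\log r|$, plus oscillations over sets of diameter $C\eps$ and $Cr$. These errors are now $O(\eps^\gamma)$ and $O(r^\gamma)$, uniformly on compact sets and for $|z'-z|$ bounded below. Moreover, $\|f_j\|_\gamma\le\eps^{-\ell}$ and $\|h_r\|_\gamma\le r^{-\ell}$ for a fixed $\ell$. Cauchy's estimates, Lemma~\ref{LEM:Cross}(i) and~\eqref{EQ:Interp} therefore show:
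\begin{equation}\label{EQ:Jb}
\text{if $J_g\approx\wt J_g$, then $\beta_g\approx\wt\beta_g$ on $X_\cU$.}
\end{equation}
We now follow the four steps of Proposition~\ref{PRO:Local}.

\smallskip\noindent\textbf{(1). Estimate in one ball.} Suppose that $J_g\approx\wt J_g$, and that $|W_0|\ge c$ on a set $O\times V$ of fixed size inside a fixed compact subset of $X_\cU$. Then $|\beta_g|$ is bounded below on $O\times V$ for small $\|g\|_\gamma$. We apply Cauchy's estimate to~\eqref{EQ:Jb}, followed by Lemma~\ref{LEM:Cross}(ii) and~\eqref{EQ:Interp}. This gives $\sigma_bE_g\approx\wt\sigma_b\wt E_g$ on $O\times V$.

Both sides lie in a fixed compact subset of the right half-plane, so we may take logarithms. The right-hand side of~\eqref{EQ:Tri} becomes $O(\delta^\alpha+t^{1+\gamma})$, and~\eqref{EQ:Interp} gives $\Sigma_g\approx\wt\Sigma_g$ on $O$.

This applies to $M$ and $\wt M$. Indeed, $M\approx\wt M$ by Lemma~\ref{LEM:Cont}. By~\eqref{EQ:Max} and the H\"older bound on $\varphi$,
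\[
|W_0|\ge|\varphi|-\vartheta\|\varphi\|\ge\tfrac12(1-\vartheta)c_0
\]
over a ball whose radius and distance to $\partial\Omega$ are bounded below. Since $\Omega_\cU=\Omega$, compactness provides a set $O\times V$ of the required kind over this ball.

\smallskip\noindent\textbf{(2). Estimate for $\sigma$ and $\sigma_b$.} Let $\psi$ be a bump of fixed size in $O$. The detectors $(\psi\sigma_b,0)$ and $(\psi\wt\sigma_b,0)$ satisfy $J_g\approx\wt J_g$, and $|W_0|\ge c\dist(x,\partial\Omega)$ by~\eqref{EQ:Max}. Step (1) and a finite covering give $\Sigma_g\approx\wt\Sigma_g$ on $\Omega$ and $\sigma_bE_g\approx\wt\sigma_b\wt E_g$ on $X_\cU$.

Taking $g=0$, and using $\sigma=\wt\sigma$ outside $\Omega'$, we get $\|\sigma-\wt\sigma\|\le C\delta^\alpha$. Hence $E_0\approx\wt E_0$ and $\sigma_b\approx\wt\sigma_b$. It follows that $\rho_g\approx\wt\rho_g$ on $\Omega$ and $E_g\approx\wt E_g$ on $X_\cU$.

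\smallskip\noindent\textbf{(3). Estimate for $u_g$.} Use the detector $(r^\ell h_r,0)$ in both media. By step (2) and~\eqref{EQ:Jb}, $w_g\approx\wt w_g$ on $X_\cU$, uniformly in $r$. The transport equations and~\eqref{EQ:Diff} give $\cK_g^*w_g\approx\wt\cK_g^*\wt w_g$. By Lemma~\ref{LEM:Point},
\[
|\kappa_g-\wt\kappa_g|(z,\theta,v)\le C(\delta^\alpha r^{-\ell}+r^\gamma)
\]
for all $\theta$ and for $(z,v)$ in a compact subset of $X_\cU$. Using~\eqref{EQ:Interp} and subtracting the case $g=0$, we get $u_g\approx\wt u_g$ on $X$.

\smallskip\noindent\textbf{(4). Estimate for $k$ and $\varphi$.} Equation~\eqref{EQ:RTE} and~\eqref{EQ:Diff} give $(K-\wt K)u_g\approx0$ on $X$. With $F_2=(k-\wt k)(\cdot,\theta_0,\cdot)$, the detector $(r^\ell h_rF_2,0)$ thus has $J_g\approx0$. As in step (3), $w_0\approx0$ and $K^*w_0(z,v)\approx0$. Lemma~\ref{LEM:Point} gives
\[
|k-\wt k|(z,\theta_0,\theta)\le C(\delta^\alpha r^{-\ell}+r^\gamma),\qquad z\in\Omega' .
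\]
Together with~\eqref{EQ:Interp} and step (2), this proves~\eqref{EQ:Stab}.

Finally, \eqref{EQ:Jb} applied to $M$ and $\wt M$ gives $W_0\approx\wt W_0$ on $X_\cU$. By~\eqref{EQ:Stab} and the resolvent identity, $w_0-\wt w_0=G_0^*(\sigma_a(\varphi-\wt\varphi))+O(\delta^\alpha)$. Hence~\eqref{EQ:Max} gives $\sup_{\Omega'}|\varphi-\wt\varphi|\le\vartheta\|\varphi-\wt\varphi\|+C\delta^\alpha$, which proves the last assertion.
\end{proof}

\section{Inverse problems with unknown sound speed}\label{SEC:Speed}

Because the weight is recovered along with the optical coefficients, Theorem~\ref{THM:Main} also gives acoustic information. In this section $c\in C^\infty(\bbR^d)$ is a positive sound speed equal to $1$ outside $\Omega$, and $d_c$ is the distance in the metric $c^{-2}dx^2$. The pressure solves
\[
\partial_t^2P=c^2\Delta P\ \text{ in }\bbR\times\bbR^d,\qquad P|_{t=0}=H,\qquad \partial_tP|_{t=0}=0,
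\]
where $H$ is given by~\eqref{EQ:H} and is extended by zero. A transducer with a known real nonzero profile $\chi\in C_c^\infty(\bbR^d\setminus\overline\Omega)$ records
\[
m(t,g)=\int_{\bbR^d}\chi(x)P(t,x)\,dx .
\]
The support of $\chi$ may be arbitrarily small. We need no non-trapping condition. Since many illuminations are used, we also need no monotonicity condition like the one in the single-illumination result~\cite{KU}.

\begin{theorem}
Let $\cU\subset\Gamma_-$ be any nonempty open set, let both media satisfy~\eqref{EQ:A}--\eqref{EQ:B}, and let $t_0>\max_{x\in\overline\Omega}d_c(x,\supp\chi)$. If $m=\wt m$ on $(0,t_0)\times\cG$, then
\[
(c,\Xi,\sigma_a,\sigma_b,\sigma_s,\Theta)=(\wt c,\wt\Xi,\wt\sigma_a,\wt\sigma_b,\wt\sigma_s,\wt\Theta).
\]
\end{theorem}

\begin{proof}
Let $Q$ solve the same wave equation with initial data $(\chi,0)$. It is smooth and even in $t$. The operator $c^2\Delta$ is self-adjoint in $L^2(c^{-2}dx)$, and $c=1$ on $\supp\chi$. Therefore $m(t,\cdot)$ is the measurement~\eqref{EQ:M} with the weight
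\[
\varphi_t=\Xi\,c^{-2}\,Q(t,\cdot).
\]

We use Tataru's unique continuation theorem~\cite{Tataru} in the following form (see also~\cite{SU09}). If a smooth solution of the wave equation vanishes on $(-s,s)\times B$, where $B$ is an open ball, then it vanishes at $(0,x)$ whenever $d_c(x,B)<s$. Together with finite speed of propagation, this shows that
\begin{equation}\label{EQ:Arrival}
Q=0\text{ on }(0,s)\times B\quad\Longleftrightarrow\quad d_c(B,\supp\chi)\ge s .
\end{equation}
In particular, $\varphi_t$ is not identically zero for some $t\in(0,t_0)$, so the optical coefficients agree by Theorem~\ref{THM:Main}. That theorem also gives $\varphi_t=\wt\varphi_t$ whenever one of these weights is nonzero, and hence for all $t\in(0,t_0)$.

Thus $Q$ and $\wt Q$ have the same zeros in $(0,t_0)\times\Omega$. Applying~\eqref{EQ:Arrival} to shrinking balls gives $d_c(\cdot,\supp\chi)=d_{\wt c}(\cdot,\supp\chi)$ in $\Omega$. The gradients of these functions have lengths $1/c$ and $1/\wt c$ almost everywhere in $\Omega$. So $c=\wt c$, and then $Q=\wt Q$. It follows that $\Xi=\wt\Xi$ at every point where $Q(t,\cdot)\neq0$ for some $t\in(0,t_0)$. These points are dense in $\Omega$ by~\eqref{EQ:Arrival}.
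\end{proof}

\section{Concluding remarks}\label{SEC:Concl}

We have shown that, in the presence of two-photon absorption, one uncalibrated detector and an arbitrary open set of incoming rays determine every optical coefficient of the transport model. Compared with~\cite{LRZ}, the internal function $H$ is replaced by one number, the phase function and the Gr\"uneisen coefficient are unknown, and the sources may be strong. No auxiliary inequalities on the coefficients and the data are required. In exchange, we assume that the coefficients are continuous and that the phase function is strictly positive.

Some questions are left open. We have proved stability only when the rays cover the domain, and we have not optimized the exponent. The constants deteriorate exponentially with the optical thickness, since the method uses ballistic light. In particular, the results make no claim about the diffusion approximation. We also use infinitely many illuminations, and it would be useful to know how many are needed for a prescribed resolution.

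\appendix

\section{Appendix: Well-posedness and analytic dependence on the source}

Well-posedness for large, strictly positive sources is due to Ren and Zhong~\cite{RZ25}. We need sources that vanish on part of $\Gamma_-$, as well as uniform analyticity, so we include a proof. The operators $L$, $\cK$ and $T$ are defined as in Section~\ref{SEC:Unique}, for a given $u\in\cC$. Since $\Omega$ is convex, $\tau_\pm$ are continuous on $X$, so $T$ and $T^*$ act on $\cC$.

\begin{lemma}\label{LEM:Lin}
Suppose that either $0\le u\le\Lambda$, or $u$ is complex with $\|u\|\le c_0/(4C_0)$. For $F\in\cC$ and $f\in\cS(\Gamma_-)$, the problem $LU=F$, $U|_{\Gamma_-}=f$ has a unique solution in $\cC$, and $\|U\|\le C(\|F\|+\|f\|)$. In the second case the same holds for $L^*$ with data on $\Gamma_+$, and~\eqref{EQ:G} is valid. The constants depend only on $\Omega,c_0,C_0$ and $\Lambda$.
\end{lemma}

\begin{proof}
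After subtracting $Ef$ we may assume that $f=0$. Along chords, a solution satisfies
\[
v\cdot\nabla|U|+(\operatorname{Re}\Sigma)|U|\le K|U|+\sigma_b|u|\aver{|U|}+|F| .
\]
Put $n=\aver{|U|}$. Integrating over $X$ and using~\eqref{EQ:B}, we find
\[
\int_\Omega\big[\sigma_a+\sigma_b(\operatorname{Re}\aver{u}-\aver{|u|})\big]\,n\,dx\le\|F\|_{L^1(X)} .
\]
In both cases the bracket is at least $c_0/2$. Next, $U=T(F+\cK U)$ gives
\begin{equation}\label{EQ:Pt}
|U(x,v)|\le C\int_0^{\tau_-(x,v)}(F^\sharp+n)(x-tv)\,dt,\qquad n\le C\,I(F^\sharp+n).
\end{equation}
The kernel of $I^j$ is at most $C_j|x-y|^{1-d}$, and it is bounded for $j=d+1$. The kernel of $I$ is bounded below. Iterating the second inequality, we obtain
\[
n\le C\,IF^\sharp+C\|n\|_{L^1}\le C\,IF^\sharp+C\|F^\sharp\|_{L^1}\le C\,IF^\sharp .
\]
With the first inequality in~\eqref{EQ:Pt}, this proves the estimates and uniqueness.

The estimates hold uniformly when $\cK$ is replaced by $t\cK$ with $0\le t\le1$. Existence follows from the method of continuity applied to $\mathrm{Id}-tT\cK$. For $L^*$ the proof is the same, with the bracket replaced by $\sigma_a-2\sigma_b\|u\|$.
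\end{proof}

\begin{proposition}\label{PRO:Well}
For every nonnegative $g\in\cS(\Gamma_-)$, equation~\eqref{EQ:RTE} has a unique nonnegative solution $u\in\cC$, and $u\le\|g\|$. For each $\Lambda$ there are $r_0,C>0$ with the following property. If $\|g\|\le\Lambda$ and $\|f\|+\|S\|<r_0$, then the equation with data $(g+f,S)$ has a solution $u+U$ which is holomorphic in $(f,S)$ and satisfies $\|U\|\le C(\|f\|+\|S\|)$. It is the nonnegative solution when $S=0$ and $g+f\ge0$.
\end{proposition}

\begin{proof}
The nonlinearity is quadratic. Hence the difference of two nonnegative solutions $u_1,u_2$ is annihilated by the operator $L$ formed with $(u_1+u_2)/2$. Lemma~\ref{LEM:Lin} gives uniqueness.

Suppose that $u$ is a solution with $0\le u\le\Lambda$. The equation for $U$ is
\[
LU=S-\sigma_b\aver{U}U,\qquad U|_{\Gamma_-}=f .
\]
By Lemma~\ref{LEM:Lin} it is solved by a contraction on a small ball, with $r_0$ and $C$ independent of $u$. The iterates are polynomials in $(f,S)$ and converge uniformly, so $U$ is holomorphic.

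If $S=0$ and $g+f\ge0$, then $u+U$ is real. It solves a linear transport equation whose absorption coefficient $\sigma_a+\sigma_b\aver{u+U}$ is positive when $r_0$ is small. The Neumann series for that equation gives $0\le u+U\le\|g+f\|$. Starting from $u=0$, we can therefore reach any nonnegative source in finitely many steps of equal length.
\end{proof}

\begin{lemma}\label{LEM:Cont}
Let $\delta=\sup_\cG|M-\wt M|$. There are $C,c,\alpha>0$ such that $|M(g)-\wt M(g)|\le C\delta^\alpha$ for all complex $g\in\cS(\cU)$ with $\|g\|\le c$. They depend only on $\Omega,c_0,C_0,\|g_*\|,r_*$ and a bound for $\|\varphi\|+\|\wt\varphi\|$. In particular, if $\delta=0$, then $M(g)=\wt M(g)$ for all small $g\in\cS(\cU)$.
\end{lemma}

\begin{proof}
We use the following form of the two-constants theorem~\cite{Ransford}. If a function is holomorphic and bounded by $1$ on a plane domain, and bounded by $\delta$ on a segment in that domain, then it is bounded by $\delta^\alpha$ on any compact subset. The exponent $\alpha>0$ depends only on these three sets.

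Put $\Phi=M-\wt M$, and first let $0\le g\le1$. By Proposition~\ref{PRO:Well}, the function $t\mapsto\Phi((1-t)g_*+tg)$ is bounded and holomorphic on a fixed complex neighborhood of $[0,1]$. It is bounded by $\delta$ on a fixed interval $[0,t_1]$. Hence $|\Phi(g)|\le C\delta^\alpha$.

Now write a small complex $g$ as $\sum_{j=0}^3i^jg_j$, with $g_j\in\cS(\cU)$ and $0\le g_j\le\|g\|$. The function $\Phi(\sum_jt_jg_j)$ is bounded and holomorphic for $|t_j|<2$, and is $O(\delta^\alpha)$ on $[0,1]^4$. Applying the two-constants theorem in each variable in turn gives the estimate at $t_j=i^j$. The last assertion follows from the identity theorem.
\end{proof}

\section{Appendix: Interior H\"older regularity}

\begin{lemma}\label{LEM:Holder}
Assume~\eqref{EQ:A}--\eqref{EQ:B}, and that the optical coefficients have $C^{\gamma_0}$ norms at most $C_0$. There are $\gamma\in(0,\gamma_0]$ and $c,C>0$, depending only on $\Omega,c_0,C_0,\gamma_0$, such that for $\|g\|_\gamma\le c$ and any detector,
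\[
\|u_g\|_\gamma+\|E_g\|_\gamma\le C,\qquad \|w_g\|_\gamma\le C(\|p\|_\gamma+\|q\|_\gamma).
\]
\end{lemma}

\begin{proof}
Let $(x,v),(x',v')\in X$. Put $h=|x-x'|+|v-v'|$, $d_x=\dist(x,\partial\Omega)$ and $\tau=\tau_-(x,v)$. In estimating $[\,\cdot\,]_\gamma$ we may assume that $h\le d_x/2$, since the other pairs are controlled by the supremum norm.

By convexity, $\dist(x-tv,\partial\Omega)\ge d_x(1-t/\tau)$ for $0\le t\le\tau$. The points $(x-tv,v)$ and $(x'-tv',v')$ are at distance at most $(1+D)h$. These two facts, and their counterparts with the points exchanged, give $|\tau-\tau_-(x',v')|\le Ch/d_x$.

We compare the integrals along the two rays for equal values of $t$. Since $(1-t/\tau)^{-\gamma}$ is integrable, this shows that $T_0$ is bounded on $\cC^\gamma$, as is integration along rays without attenuation. It also gives
\[
[T_0KF]_\gamma\le\vartheta_\gamma[F]_\gamma+C\|F\|,
\]
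where
\[
\vartheta_\gamma=\sup_X\int_0^\tau\sigma_s(x-tv)\,e^{-\int_0^t\sigma(x-sv)\,ds}\Big(\frac{1+D}{1-t/\tau}\Big)^\gamma dt\le\vartheta+C_0D\Big(\frac{(1+D)^\gamma}{1-\gamma}-1\Big).
\]
Choose $\gamma$ so small that the last expression is less than $1$. Since also $\|T_0KF\|\le\vartheta\|F\|$, the Neumann series for $(\mathrm{Id}-T_0K)^{-1}$ converges in $\cC^\gamma$. The same holds for $T_0^*K^*$.

Since $\cC^\gamma$ is a Banach algebra, $E_0\in\cC^\gamma$, and the equation
\[
u=(\mathrm{Id}-T_0K)^{-1}\big(E_0g-T_0(\sigma_b\aver{u}u)\big)
\]
is solved by a contraction in $\cC^\gamma$ when $\|g\|_\gamma$ is small. Its solution is $u_g$, and $\|u_g\|_\gamma\le C\|g\|_\gamma$. The bound for $E_g$ follows by exponentiation. The equation for $w_g$ is a small linear perturbation, in $\cC^\gamma$, of the equation for $w_0$, which gives the last bound.
\end{proof}

\end{document}
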